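\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial_\infty}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Tits Alternative for Minimal Limit Sets and Analytic 5-manifolds]
{Tits Alternative for Minimal Limit Sets and for Closed Real Analytic 5-manifolds of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} Primary 53C20, 20F67; Secondary 20F65.}
\thanks{\emph{Key words and phrases.} Tits alternative, Hadamard space, limit set, Tits metric, parallel set, real analytic manifold.}

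\begin{abstract}
We prove that every subgroup of the fundamental group of a closed real analytic manifold of nonpositive curvature and dimension at most five is virtually free abelian or contains a free group of rank two. The main step is valid in all dimensions and for all cocompact Hadamard spaces: the same alternative holds for any subgroup that acts minimally on its limit set and contains one element whose axis has a cocompact parallel set. The proof combines random walks with Jung's inequality in the Tits cone.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about free subgroups of groups acting on Hadamard spaces, that is, on complete $CAT(0)$ spaces. The central problem of the subject is the following.

\vspace{3mm}

\noindent
\emph{Tits Alternative.} Suppose a group $\Ga$ acts properly and cocompactly by isometries on a Hadamard space $X$. Must a subgroup of $\Ga$ that is not virtually free abelian contain a free group of rank two?

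\vspace{3mm}

The answer is yes for symmetric spaces (\cite{T}), cube complexes (\cite{SW}), spaces with isolated flats (\cite{HK}) and $2$-dimensional complexes (\cite{OP}); see also \cite{JW} for visibility spaces. In general one knows that amenable subgroups of $\Ga$ are virtually free abelian (\cite{AB}) and that torsion subgroups are finite (\cite{HIJKW}). For a closed nonflat manifold, W. Ballmann and P. Eberlein (\cite{BE}) found free subgroups in $\Ga$ itself. For arbitrary subgroups the question is open even when $X$ is a manifold.

X. Xie (\cite{X}) settled the case of closed $3$-manifolds. He also treated closed real analytic $4$-manifolds under either of two assumptions: that the higher rank submanifolds form no cycles, or that all singular angles have one common value greater than $\frac25\pi$. Our first result needs no such assumption and reaches dimension five.

\vspace{3mm}

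\noindent
{\bf Theorem \ref{five}.}
\emph{Let $M$ be a closed real analytic manifold of nonpositive sectional curvature with $\dim M\le 5$. Then every subgroup of $\pi_1(M)$ is virtually free abelian or contains a free group of rank two.}

\vspace{3mm}

The arguments of \cite{X} rest on V. Schroeder's classification (\cite{S}) of higher rank submanifolds in dimension four. Most of our proof takes place in general Hadamard spaces instead. For $a\in\Ga$ of infinite order, let $P(a)$ be the union of the geodesics parallel to an axis of $a$. We call $a$ \emph{untwisted} if the subgroup of $\Ga$ fixing both endpoints of the axis acts cocompactly on $P(a)$. This holds whenever some power of $a$ translates all the geodesics in $P(a)$, because the centralizer of an element acts cocompactly on the union of its axes (\cite{R}). In a manifold it is therefore enough that parallel transport around the closed geodesic have finite order on the parallel Jacobi fields. The next theorem puts no restriction on the dimension or on the flats of $X$.

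\vspace{3mm}

\noindent
{\bf Theorem \ref{minimal}.}
\emph{Let $\Ga$ act properly and cocompactly on a Hadamard space, and let $H\subset\Ga$ be a subgroup containing an untwisted element. If $H$ acts minimally on its limit set, then $H$ is virtually free abelian or contains a free group of rank two.}

\vspace{3mm}

Minimal sets at infinity have been studied by W. Ballmann and S. Buyalo (\cite{BB}), and by D. Guralnik and E. Swenson (\cite{GS}), whose technique of pulling configurations along a geodesic we use. The work closest to Theorem \ref{minimal} is the recent proof of rank rigidity by N. Cavallucci, A. Lytchak and S. Stadler (\cite{CLS1}, \cite{CLS2}). One of its steps shows that $X$ contains a rank one geodesic if $\Ga$ acts minimally on the entire boundary. That step uses flats of maximal dimension, whose boundaries need not meet the limit set of a subgroup, and our method is different.

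Without minimality we show that a counterexample with an untwisted element produces spherical lunes of a special kind at infinity (Theorem \ref{lunes}). In some analytic manifolds these lunes can be excluded. This gives the following, again in every dimension.

\vspace{3mm}

\noindent
{\bf Theorem \ref{four}.}
\emph{Let $M=X/\Ga$ be a closed real analytic manifold of nonpositive sectional curvature such that the parallel set of every geodesic in $X$ has dimension at most $4$. Then every subgroup of $\Ga$ containing an untwisted element is virtually free abelian or contains a free group of rank two.}

\vspace{3mm}

We outline the proof of Theorem \ref{minimal}. A random walk shows that each point of the limit set $L$ makes Tits angle $\pi$ with almost every other point. If ping-pong fails, then from each point of $L$ one can move a fixed small angle $\delta$ towards any other point and land in $L$ again. We call a set of directions that suffices for all these moves a \emph{fan}. At the endpoint of an untwisted axis, every direction used in a fan is within about $\pi/2$ of an entire fan. Since the Tits boundary has finite dimension, some fan must then have radius definitely less than $\pi/2$. The center of a fan of least radius turns out to point towards almost every point of $L$ at once, and this contradicts the triangle inequality.

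We do not settle the Tits alternative in general. We have not been able to remove either hypothesis from Theorem \ref{minimal}, nor analyticity from Theorem \ref{five}.

The paper is arranged as follows. Section \ref{pre} collects facts on Hadamard spaces and random walks. In Section \ref{axis} we study the dynamics near the endpoints of an axis. Section \ref{limit} contains the proofs of Theorems \ref{minimal} and \ref{lunes}. Analytic manifolds are treated in Section \ref{analytic}.

\section{Preliminaries}\label{pre}

Throughout the paper $X$ is a proper Hadamard space with base point $o$, and $\Ga$ acts on $X$ properly and cocompactly by isometries. Our general references are \cite{B}, \cite{BGS} and \cite{BH}. As in \cite{X}, a group has the \emph{TA-property} if it is virtually free abelian or contains a free group of rank two.

\subsection{The Ideal Boundary and the Tits Cone}\label{boundary}

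Topological terms on $\bd X$ refer to the cone topology unless we say otherwise. We write $\angle(\xi,\eta)\in[0,\pi]$ for the Tits angle and $B(\xi,r)$ for closed balls in this metric. Two points are \emph{antipodal} if their angle is $\pi$. The space $(\bd X,\angle)$ is complete and $CAT(1)$. The function $\angle$ is lower semicontinuous, so the balls $B(\xi,r)$ are compact.

Geodesics have unit speed. The Busemann function $b_\xi$ is convex, and its slope along a ray to $\eta$ increases to $-\cos\angle(\xi,\eta)$. If $\rho$ is the ray from $x$ to $\xi$, then for all $y\in X$ and $t\ge0$
\begin{equation}\label{cosine}
d(y,\rho(t))^2\le d(y,x)^2+t^2+2t\,\bigl(b_\xi(y)-b_\xi(x)\bigr),
\end{equation}
because $d(y,\rho(t))^2-t^2$ is convex with limiting slope $2(b_\xi(y)-b_\xi(x))$.

We write $g_n\to(p,q)$ if $g_no\to p\in\bd X$ and $g_n^{-1}o\to q\in\bd X$. The following is the $\pi$-convergence theorem of P. Papasoglu and E. Swenson.

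\begin{Th}[\cite{PS}]\label{pi}
Let $g_n\in\Ga$ with $g_n\to(p,q)$. If $x_n\to x$ and $g_nx_n\to y$ in $\bd X$, then $\angle(y,p)\le\pi-\angle(x,q)$.
\end{Th}

The \emph{Tits cone} $CX$ is the Euclidean cone over $(\bd X,\angle)$. It is a Hadamard space, and we identify $\bd X$ with its unit sphere. For $v,w\in CX$ put $\la v,w\ra=|v||w|\cos\angle(v,w)$, and let $v+w$ be twice the midpoint of $v$ and $w$. For $\xi\in\bd X$ the function $-\la\xi,\cdot\ra$ is a Busemann function on $CX$. Hence
\begin{equation}\label{sum}
|v+w|^2=|v|^2+|w|^2+2\la v,w\ra,\qquad \la\xi,v+w\ra\ge\la\xi,v\ra+\la\xi,w\ra .
\end{equation}
By B. Kleiner's theorems (\cite{K}), $CX$ has finite geometric dimension $D$, and its compact subsets have topological dimension at most $D$. We may assume $D\ge1$. Put $c_0=(2D+2)^{-1/2}$, so that $c_0\ge\frac1{2D}$.

\begin{Le}\label{jung}
Let $A\subset\bd X$ be nonempty, with $\la z,z'\ra\ge-\frac1{2D}$ for all $z,z'\in A$. Then the circumcenter of $A$ in $CX$ is a positive multiple of a point $\xi\in\bd X$, and $\la\xi,z\ra\ge c_0$ for all $z\in A$.
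\end{Le}

\begin{proof}
Jung's inequality in Hadamard spaces (\cite[Theorem 1.3]{CL}) says that the circumradius of a subset of $CX$ is at most $\sqrt{D/(2D+2)}$ times its diameter. The squared diameter of $A$ is at most $2+1/D$, so its squared circumradius is at most $1-c_0^2$. Thus the circumcenter $v$ satisfies $2\la v,z\ra\ge|v|^2+c_0^2$ for $z\in A$. In particular $v\ne0$, and $\la v,z\ra\ge c_0|v|$.
\end{proof}

\subsection{Random Walks}\label{walks}

For the rest of Section \ref{pre}, $H\subset\Ga$ is a subgroup that is not virtually free abelian. By \cite{AB} it is not amenable. Its \emph{limit set} $\Lambda(H)$ is the set of accumulation points of $Ho$ in $\bd X$.

Fix a symmetric probability measure $\mu$ on $H$ whose support generates $H$, with $\sum\mu(g)d(o,go)<\infty$. Let $w_n=g_1\cdots g_n$ be the associated random walk. By Kesten's theorem $\sup_g\mu^{*n}(g)$ decays exponentially, while the orbits of $\Ga$ grow at most exponentially. So the drift $\ell=\lim d(o,w_no)/n$ is positive. By the theorem of A. Karlsson and G. Margulis (\cite{KM}), almost surely there is a ray $\rho$ from $o$ with $d(w_no,\rho(\ell n))/n\to0$. Let $w_\infty$ be its endpoint, $\nu$ the law of $w_\infty$, and $L$ the support of $\nu$. Since $\nu=\sum\mu(g)g\nu$, the set $L\subset\Lambda(H)$ is $H$-invariant. The following facts are standard.

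\begin{Le}\label{pairs}
\emph{(i)} The action of $H$ on $(L\times L,\nu\times\nu)$ is ergodic;\newline
\emph{(ii)} almost every pair in $L\times L$ is antipodal;\newline
\emph{(iii)} for all $p,q\in L$ there are $h_n\in H$ with $h_n\to(p,q)$.
\end{Le}

\begin{proof}
Take independent increments $g_n$, $n\in\mathbb Z$, and let $w'_n=g_0^{-1}\cdots g_{1-n}^{-1}$. The pair $(w_\infty,w'_\infty)$ has law $\nu\times\nu$, and the Bernoulli shift changes it by applying $g_1^{-1}$. This gives (i). The quantity $d(w_no,w'_no)/2\ell n$ tends almost surely to $\sin\frac12\angle(w_\infty,w'_\infty)$. It has the same law as $d(o,w_{2n}o)/2\ell n$, which tends to $1$. This gives (ii).

Put $h_n=w_n(w'_n)^{-1}$. Both $(w_n,h_n)$ and $(w'_n,h_n^{-1})$ have the law of $(w_n,w_{2n})$. Hence $h_n\to(w_\infty,w'_\infty)$ in probability, and almost surely along a subsequence. So (iii) holds for almost every pair, and the set of pairs for which it holds is closed.
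\end{proof}

\subsection{Minimal Sets}\label{minsets}

A \emph{minimal set} is a nonempty closed $H$-invariant subset of $\bd X$ in which every orbit is dense. Each nonempty closed invariant set contains one.

\begin{Le}\label{type}
For each minimal set $\Sigma$ there is a number $\theta=\theta(\Sigma)\in[0,\pi]$ such that:\newline
\emph{(i)} for every $y\in\Sigma$ we have $\angle(y,\xi)\le\pi-\theta$ for all $\xi\in L$, with equality for almost all $\xi$;\newline
\emph{(ii)} $\Sigma$ meets $B(p,\theta)$ for every $p\in L$.
\end{Le}

\begin{proof}
Fix $t$ and let $\varphi(y)=\nu\{\xi:\angle(y,\xi)>t\}$. This function is lower semicontinuous and satisfies $\varphi(y)=\sum\mu(g)\varphi(g^{-1}y)$. The subset of $\Sigma$ where it is smallest is nonempty, closed and invariant, so $\varphi$ is constant on $\Sigma$. For $y\in\Sigma$, the conditional probability of the event $\angle(y,w_\infty)>t$ given $g_1,\dots,g_n$ is $\varphi(w_n^{-1}y)$. By L\'evy's zero-one law the constant is $0$ or $1$. As $t$ was arbitrary, $\angle(y,\cdot)$ is almost everywhere equal to a number $\pi-\theta$ independent of $y\in\Sigma$. Lower semicontinuity completes the proof of (i).

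For (ii), choose $y\in\Sigma$ and $\xi\in L$ with $\angle(y,\xi)=\pi-\theta$, and apply Theorem \ref{pi} to a sequence $h_n\to(p,\xi)$.
\end{proof}

The construction of commuting elements in the next proof goes back to \cite{Sw}.

\begin{Le}\label{acute}
If $H$ is finitely generated, then $\theta(\Sigma)<\pi/2$ for every minimal set $\Sigma\subset L$.
\end{Le}

\begin{proof}
Otherwise $\Sigma$ has diameter at most $\pi/2$. By Lemma \ref{jung}, $H$ fixes a point $\xi$ with $\angle(\xi,y)<\pi/2$ for $y\in\Sigma$. Let $\rho$ be the ray from $o$ to $\xi$, and choose $\gamma_i\in\Ga$ such that the points $\gamma_i\rho(i)$ stay bounded. Each generator $s$ of $H$ has bounded displacement on $\rho$, so along a subsequence $\gamma_is\gamma_i^{-1}$ does not depend on $i$. After multiplying the $\gamma_i$ on the left by a fixed element, we may assume that they commute with $H$. They then fix $\Lambda(H)$ pointwise.

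A subsequence of the rays $\gamma_i\rho(i+\cdot)$ converges to a complete geodesic on which each element of $H$ has bounded displacement. So $H$ fixes its endpoints $\zeta_+=\lim\gamma_i\xi$ and $\zeta_-$. For $y\in\Sigma$ we have $\angle(\zeta_+,y)\le\angle(\xi,y)<\pi/2$. On the other hand, $g\mapsto b_{\zeta_-}(go)-b_{\zeta_-}(o)$ is a homomorphism on $H$ with $\mu$-mean zero. Hence $b_{\zeta_-}(w_no)/n\to0$ and $\angle(\zeta_-,w_\infty)=\pi/2$ almost surely. It follows that $\angle(\zeta_-,y)\le\pi/2$, contrary to $\angle(\zeta_-,\zeta_+)=\pi$.
\end{proof}

\section{Attracting Axes}\label{axis}

Let $a\in\Ga$ have infinite order. Fix an axis $c$ with $ac(t)=c(t+|a|)$, take $o=c(0)$, and put $a^\pm=c(\pm\infty)$. The parallel set $P=P(a)$ splits as $\R\times Y$. The element $a$ acts on $Y$ with a fixed point, so there are integers $j\to\infty$ for which $a^j$ tends to the identity on $Y$. For $z\in\bd Y$ and $t\in[0,\pi]$, let $z(t)\in\bd P$ be the point at angle $t$ from $a^-$ on the semicircle from $a^-$ through $z$ to $a^+$. Then
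\begin{equation}\label{join}
\cos\angle(z(s),w(t))=\cos s\cos t+\la z,w\ra\sin s\sin t .
\end{equation}
Let $b$ be the Busemann function of $a^-$ with $b(c(t))=t$.

\begin{Def}\label{attr}
The axis $c$ is \emph{attracting} if there is $K\ge1$ with the following property. If $\sigma:[0,l]\to X$ is a geodesic starting on $c$, along which $b$ has slope at most $-1+1/K$ everywhere, then
$$d(\sigma(t),P)\le2\qquad\text{for }\ 0\le t\le l-K\bigl(1+d(\sigma(l),c)\bigr).$$
\end{Def}

\begin{Le}\label{untwisted}
An axis of an untwisted element is attracting.
\end{Le}

\begin{proof}
Let $\rho_x$ be the ray from $x$ to $a^-$. The convex bounded function $d(\rho_x(t),P)$ is nonincreasing. Its limit is $0$, since translates of $\rho_x$ by powers of $a$ subconverge to a geodesic parallel to $c$. By cocompactness and Dini's theorem there is $T\ge1$ such that $d(\rho_x(T),P)\le1$ whenever $d(x,P)\le2$. Put $K=2T^2$ and let $\sigma$ be as in Definition \ref{attr}. By \eqref{cosine}, $\sigma(t+T)$ is within distance $1$ of $\rho_{\sigma(t)}(T)$. By induction $d(\sigma(kT),P)\le2$ for all integers $k$ with $0\le kT\le l$. Convexity gives the same bound on $[0,l-T]$.
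\end{proof}

The next proposition is our only use of attraction. Part (ii) says that the direction in which a sequence arrives near $a^-$ can already be read off near $a^+$.

\begin{Prop}\label{lens}
Suppose $c$ is attracting, and put $\ep=\frac1{30K}$. Then:\newline
\emph{(i)} $B(a^-,\ep)\subset\bd P$;\newline
\emph{(ii)} let $0<\delta\le\ep$, and let $j_n\to\infty$ be such that $a^{j_n}$ tends to the identity on $Y$. If $y_n\to y$ in $\bd X$, $\angle(y,a^+)\ge\pi-2\delta$ and $a^{-j_n}y_n\to z(\delta)$, then
$$\angle(y,z(\pi-\ep))\le\pi-\ep-\delta.$$
\end{Prop}

\begin{proof}
(i) Let $\sigma$ be the ray from $o$ to a point of $B(a^-,\ep)$. The slope of $b$ along $\sigma$ is at most $-\cos\ep\le-1+1/K$, and $d(\sigma(l),c)\le\ep l$. Letting $l\to\infty$ in Definition \ref{attr}, we see that $\sigma$ stays within distance $2$ of $P$.

(ii) We suppress the index $n$, which is taken large. Let $R=j_n|a|$ and $\beta=b_{y_n}$. Let $\sigma$ be the ray from $c(R)$ to $y_n$, and let $\lambda$ be the average slope of $\beta\circ c$ on $[0,R]$. The slope of $b_y\circ c$ tends to a number that is at least $\cos2\delta>1-2\delta^2$. The average slope of $\beta\circ c$ on $[R,R+1]$ tends to $\cos\delta$. Hence, by convexity,
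\begin{equation}\label{lambda}
1-2\delta^2\le\lambda\le\cos\delta+o(1).
\end{equation}

Put $u=\delta/6\ep\le\frac16$, $l=(1-u)R$ and $x=\sigma(l)$. We first check that Definition \ref{attr} applies to $\sigma|_{[0,l]}$. By \eqref{cosine},
$$d(x,o)^2\le(R-l)^2+2lR(1-\lambda)\le(uR)^2(1+144\ep^2).$$
Moreover $b(x)-b(o)\ge uR$ and $\beta(x)-\beta(o)=\lambda R-l\ge uR(1-12\ep^2)$. So both $b$ and $\beta$ have average slope at most $-1+84\ep^2$ along the segment from $x$ to $o$. The same is true on its initial piece $xx'$ of length $1$. By \eqref{cosine}, $d(x',\sigma(l+1))\le13\ep$. Therefore
$$b(\sigma(l+1))-b(\sigma(l))\le-1+84\ep^2+13\ep\le-1+1/K,$$
and by convexity $b$ has slope at most $-1+1/K$ on $\sigma|_{[0,l]}$.

Using \eqref{cosine} once more, $d(x,c(R-l))^2\le2l^2(1-\lambda)$, so $d(x,c)\le2\delta R$. Let
$$t^*=R\,\frac{\sin\ep}{\sin(\ep+\delta)}.$$
Since $\sin(\ep+\delta)-\sin\ep\ge2\delta/3$ and $\sin(\ep+\delta)\le2\ep$, we have $t^*\le(1-2u)R$. Thus $l-t^*\ge uR=5K\delta R\ge K(1+d(x,c))$. It follows that $x_n=\sigma(t^*)$ is within distance $2$ of a point $x_n'\in P$.

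The translates by $a^{-j_n}$ of the segments from $c(R)$ to $x'_n$ converge to the ray from $o$ to $z(\delta)$. So the $\R$-coordinate of $x_n'$ is $R-t^*\cos\delta+o(R)$. Its $Y$-coordinate is at distance $t^*\sin\delta+o(R)$ from that of $o$, and converges to $z$ by the choice of $j_n$. By the law of sines,
$$x_n\to z(\pi-\ep),\qquad d(o,x_n)=R\,\frac{\sin\delta}{\sin(\ep+\delta)}+o(R).$$
By \eqref{lambda},
$$\beta(x_n)-\beta(o)=\lambda R-t^*\le R\,\frac{\sin\delta\,\cos(\ep+\delta)}{\sin(\ep+\delta)}+o(R).$$
So the average slope of $\beta$ on $ox_n$, and hence on each initial piece of $ox_n$, is at most $\cos(\ep+\delta)+o(1)$. In the limit, $b_y$ has slope at most $\cos(\ep+\delta)$ along the ray from $o$ to $z(\pi-\ep)$. This is the assertion.
\end{proof}

\section{Limit Sets of Groups Without Free Subgroups}\label{limit}

In this section we prove the following theorem, and then examine what remains of the argument for arbitrary limit sets.

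\begin{Th}\label{minimal}
Let $\Ga$ act properly and cocompactly on a Hadamard space $X$. Let $H\subset\Ga$ be a subgroup containing an untwisted element, or more generally an element with an attracting axis. If $H$ acts minimally on $\Lambda(H)$, then $H$ has the TA-property.
\end{Th}

Throughout the section we assume that \emph{$H\subset\Ga$ does not have the TA-property}, and we use the notation of Sections \ref{walks} and \ref{minsets}.

\subsection{Ping-pong}

\begin{Prop}\label{nogap}
Let $\Sigma\subset\bd X$ be closed and $H$-invariant, and let $0<r<\pi$. Suppose $\Sigma$ meets $B(p,\min\{r,\pi-r\})$ for every $p\in L$. Then
$$\Sigma\cap B(p,r)\cap B(q,\pi-r)\ne\emptyset\qquad\text{for all }p,q\in L.$$
In particular this holds for $\Sigma=L$ and every $r$.
\end{Prop}

\begin{proof}
The pairs $(p,q)$ for which the intersection is empty form an open invariant subset of $L\times L$. Suppose this subset is nonempty. By Lemma \ref{pairs}(i) it has full measure, so there are $p_0,\dots,p_4\in L$ such that it contains $(p_i,p_j)$ whenever $i\ne j$. Choose a compact neighborhood $U_i$ of $\Sigma\cap B(p_i,r)$ in $\Sigma$ that misses $B(p_j,\pi-r)$ for all $j\ne i$.

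Apply Theorem \ref{pi} to a sequence in $H$ that tends to $(p_1,p_2)$. A late term $g$ of this sequence satisfies $gU_i\subset U_1$ for $i\ne2$ and $g^{-1}U_i\subset U_2$ for $i\ne1$. In the same way we find $h\in H$ with $hU_i\subset U_3$ for $i\ne4$ and $h^{-1}U_i\subset U_4$ for $i\ne3$. Every nonempty reduced word in $g$ and $h$ maps $U_0$ into $U_1\cup\dots\cup U_4$. This union misses $B(p_0,\pi-r)$, whereas $U_0$ meets it. So $g$ and $h$ generate a free group of rank two, a contradiction.
\end{proof}

\subsection{Fans}\label{fans}

Our goal in Sections \ref{fans} and \ref{proofmin} is the following.

\begin{Prop}\label{core}
Let $a\in H$ have an attracting axis. Then $L$ is not a minimal set containing $a^+$ and $a^-$.
\end{Prop}

Theorem \ref{minimal} follows at once: if $\Lambda(H)$ is minimal, then it equals $L$, and it contains $a^\pm$.

Suppose that $L$ is minimal and contains $a^\pm$. By Lemma \ref{pairs}(ii), $\theta(L)=0$. So every point of $L$ is antipodal to almost every point of $L$, and in particular to a dense set of points. We use the notation of Section \ref{axis}. Let $\ep$ be as in Proposition \ref{lens}, and fix $\delta\in(0,\ep)$ so small that
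\begin{equation}\label{eta}
\eta:=\tan(\delta/2)\cot\ep<\frac1{2D}.
\end{equation}
Put
$$Z=\{z\in\bd Y: z(\delta)\in L\},\qquad N(z)=\{w\in Z:\la z,w\ra\ge-\eta\}.$$

\begin{Def}
A subset $A\subset Z$ is a \emph{fan} if for every $\xi\in L$ there is $z\in A$ with $\angle(z(\delta),\xi)\le\pi-\delta$. Fans are also called \emph{$0$-rich}. Inductively, $A\subset Z$ is \emph{$(k+1)$-rich} if
$$\{z\in A:\ A\cap N(z)\text{ is $k$-rich}\}$$
is a fan.
\end{Def}

A subset of $Z$ that contains a $k$-rich set is $k$-rich. If $A$ is closed, it suffices to verify the fan condition for the points $\xi$ antipodal to $a^-$, since they are dense. For such $\xi$, any point of $L\cap B(a^-,\delta)\cap B(\xi,\pi-\delta)$ is at angle exactly $\delta$ from $a^-$. By Proposition \ref{lens}(i) it has the form $z(\delta)$ with $z\in Z$. Proposition \ref{nogap} therefore shows that $Z$ is a fan.

Let $A_i\subset Z$, and let $h_i\in H$ satisfy $h_ia^-\to a^-$. The \emph{limit} of $(h_i,A_i)$ is the set of those $z\in\bd Y$ for which $z(\delta)$ is an accumulation point of a sequence $h_iz_i(\delta)$ with $z_i\in A_i$. It is a closed subset of $Z$.

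\begin{Le}\label{limitrich}
If all $A_i$ are $k$-rich, then so is the limit $A$ of $(h_i,A_i)$.
\end{Le}

\begin{proof}
Let $k=0$, and let $\xi\in L$ be antipodal to $a^-$. Choose $z_i\in A_i$ with $\angle(z_i(\delta),h_i^{-1}\xi)\le\pi-\delta$. An accumulation point of $h_iz_i(\delta)$ lies in $L\cap B(a^-,\delta)\cap B(\xi,\pi-\delta)$. So $A$ is a fan.

Assume the lemma for $k$, and let the $A_i$ be $(k+1)$-rich. The sets $A_i'=\{z\in A_i:A_i\cap N(z)\text{ is $k$-rich}\}$ are fans, so the limit $A'\subset A$ of $(h_i,A_i')$ is a fan. Given $z\in A'$, pass to a subsequence with $h_iz_i(\delta)\to z(\delta)$ and $z_i\in A_i'$. Along this subsequence the limit of $(h_i,A_i\cap N(z_i))$ is $k$-rich. By \eqref{join}, $\angle(z(\delta),w(\delta))$ is a strictly increasing function of $\angle(z,w)$. So by lower semicontinuity this limit lies in $A\cap N(z)$. Hence $A$ is $(k+1)$-rich.
\end{proof}

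\begin{Le}\label{rich}
$Z$ is $k$-rich for every $k$.
\end{Le}

\begin{proof}
Suppose $Z$ is $k$-rich. Since $Z$ is a fan, it is enough to show that $N(z)$ is $k$-rich for every $z\in Z$.

Both the orbit of $a^-$ and the set of antipodes of $a^+$ are dense in $L$. So there are $g_i\in H$ with
$$g_ia^-\to z(\delta),\qquad\angle(g_ia^-,a^+)\to\pi.$$
By Theorem \ref{pi}, for fixed $i$ the points $a^{-j}g_ia^-$ accumulate, as $j\to\infty$, only in the ball of radius $\pi-\angle(g_ia^-,a^+)$ about $a^-$. Hence we can choose $j_i\to\infty$ such that $a^{j_i}$ tends to the identity on $Y$, and $h_i=a^{-j_i}g_i$ satisfies $h_ia^-\to a^-$. The limit $A$ of $(h_i,Z)$ is $k$-rich by Lemma \ref{limitrich}.

Let $w\in A$. Along a subsequence there are $z_i\in Z$ such that the points $y_i=g_iz_i(\delta)$ converge to some $y$, and $a^{-j_i}y_i\to w(\delta)$. Since $\angle(y_i,g_ia^-)=\delta$, we have $\angle(y,z(\delta))\le\delta$, and so $\angle(y,a^+)\ge\pi-2\delta$. Proposition \ref{lens}(ii) gives $\angle(y,w(\pi-\ep))\le\pi-\ep-\delta$. Therefore $\angle(z(\delta),w(\pi-\ep))\le\pi-\ep$. By \eqref{join} this means
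$$-\cos\delta\cos\ep+\la z,w\ra\sin\delta\sin\ep\ge-\cos\ep,$$
that is, $\la z,w\ra\ge-\eta$. Thus $A\subset N(z)$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}\label{proofmin}

Let $s$ be the supremum of the numbers $s'$ for which there are a fan $A$ and a point $w\in\bd Y$ with $\la w,z\ra\ge s'$ for all $z\in A$.

\begin{Le}\label{small}
$s\ge c_0$.
\end{Le}

\begin{proof}
Fix $s_1>\max\{s,0\}$ and a positive integer $m$. We construct points $z_1,\dots,z_m\in Z$ such that $A_k=Z\cap N(z_1)\cap\dots\cap N(z_k)$ is $(m-k)$-rich. Along the way we set $v_0=0$ and $v_k=v_{k-1}+z_k$; these points lie in the convex subcone of $CX$ over $\bd Y$. The set $A_0=Z$ is $m$-rich by Lemma \ref{rich}. Given $z_1,\dots,z_{k-1}$, the points $z\in A_{k-1}$ for which $A_{k-1}\cap N(z)$ is $(m-k)$-rich form a fan. By the definition of $s$, we can choose $z_k$ among them with $\la v_{k-1},z_k\ra\le s_1|v_{k-1}|$.

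By \eqref{sum}, $|v_k|^2\le(|v_{k-1}|+s_1)^2+1$, and by induction $|v_m|\le ms_1+\sqrt m$. On the other hand, $\la z_i,z_j\ra\ge-\eta$ for all $i,j$. By \eqref{eta} and Lemma \ref{jung} there is $\xi\in\bd X$ with $\la\xi,z_i\ra\ge c_0$ for all $i$. So $|v_m|\ge\la\xi,v_m\ra\ge mc_0$ by \eqref{sum}. Letting $m\to\infty$ gives $s_1\ge c_0$, and the lemma follows.
\end{proof}

The supremum $s$ is attained, by Lemma \ref{limitrich} with $h_i=1$, the compactness of $\bd Y$ and the lower semicontinuity of $\angle$. Fix a fan $A$ and $w\in\bd Y$ with $\la w,z\ra\ge s$ for all $z\in A$.

\begin{Le}\label{common}
If $\xi\in L$ is antipodal to $a^-$, then $\angle(w(\ep),\xi)=\pi-\ep$.
\end{Le}

\begin{proof}
The function $f(t)=\cos t\cos\delta+s\sin t\sin\delta$ has a unique maximum on $[0,\pi]$, at the point $\tau\in(0,\delta]$ with $\tan\tau=s\tan\delta$. By \eqref{join}, $\cos\angle(w(\tau),z(\delta))\ge f(\tau)$ for all $z\in A$.

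Choose $h_i\in H$ with $h_i\to(a^-,\xi)$ such that $h_iw(\tau)$ converges to some point $x$. By Theorem \ref{pi}, $h_ia^-\to a^-$ and
$$t:=\angle(x,a^-)\le\pi-\angle(w(\tau),\xi)\le\tau.$$
Write $x=w'(t)$ with $w'\in\bd Y$. The limit $A'$ of $(h_i,A)$ is a fan, and every $z'\in A'$ satisfies $\cos\angle(x,z'(\delta))\ge f(\tau)$. Equivalently,
$$\bigl(\la w',z'\ra-s\bigr)\sin t\sin\delta\ge f(\tau)-f(t).$$
If $t<\tau$, the right side is a positive constant, which contradicts the definition of $s$. So $t=\tau$, and $\angle(w(\tau),\xi)=\pi-\tau$.

Thus $w(\tau)$ lies on a Tits geodesic of length $\pi$ from $a^-$ to $\xi$. By Proposition \ref{lens}(i), the point of this geodesic at angle $\ep$ from $a^-$ has the form $w''(\ep)$. Its angle with $w(\tau)$ is $\ep-\tau$, so $w''=w$ by \eqref{join}.
\end{proof}

Now pick $z\in A$. Since $a^-$ and $z(\delta)$ lie in $L$, some $\xi\in L$ is antipodal to both. Lemma \ref{common} and the triangle inequality give $\angle(z(\delta),w(\ep))\ge\ep$. By \eqref{join} this means $\la z,w\ra\le\eta$. But $\la z,w\ra\ge s\ge c_0>\eta$. This contradiction proves Proposition \ref{core} and Theorem \ref{minimal}.

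\subsection{Arbitrary Limit Sets}

For $p,q\in\bd X$ put
$$E(p,q)=B(p,\pi/2)\cap B(q,\pi/2).$$
If $p$ and $q$ are antipodal, this is the set of midpoints of the Tits geodesics of length $\pi$ between them, and each such geodesic is determined by its midpoint.

\begin{Th}\label{lunes}
Let $H\subset\Ga$ be a finitely generated subgroup that does not have the TA-property and contains an element $a$ with an attracting axis. Then there are antipodal points $p,q\in\Lambda(H)$ and distinct points $m,m'\in E(p,q)$ such that $E(p,q)\subset B(m,\pi/2)$.
\end{Th}

\begin{proof}
On $L\times L$ the compact sets $E(p,q)$ are nonempty by Proposition \ref{nogap}, and they depend upper semicontinuously on $(p,q)$. So the points of continuity of $E$ form a residual set. The antipodal pairs form a dense $G_\delta$. Let $(p,q)$ belong to both sets. By Proposition \ref{nogap} there are $p_n\in L\cap B(p,1/n)\cap B(q,\pi-1/n)$. The midpoint $m_n$ of $p_n$ and $q$ lies in $E(p_n,q)$ and is a positive multiple of $p_n+q$. Hence $E(p_n,q)\subset B(m_n,\pi/2)$ by \eqref{sum}. By continuity, an accumulation point $m$ of the $m_n$ lies in $E(p,q)$ and satisfies $E(p,q)\subset B(m,\pi/2)$.

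The pairs for which $E$ is a single point form an invariant $G_\delta$ subset of $L\times L$. By Lemma \ref{pairs}(i) this subset is nowhere dense or residual. In the first case we are done. So we assume that the set $G$ of antipodal pairs joined by exactly one Tits geodesic of length $\pi$ is residual, and derive a contradiction.

Let $\Sigma\subset L$ be a minimal set and $\theta=\theta(\Sigma)$. By Lemma \ref{acute}, $\theta<\pi/2$. We claim that $\theta=0$. Suppose not. Let $Q$ be the set of pairs $(y,q)\in\Sigma\times L$ such that
$$\Sigma\cap B(y,t)\cap B(q,\pi-\theta-t)\ne\emptyset\qquad\text{for all }t\in[0,\pi-2\theta].$$
It is closed and invariant. By the Kuratowski--Ulam theorem there is $p\in L$ such that $(p,q)\in G$ for a dense set of $q$. Choose $y\in\Sigma\cap B(p,\theta)$. For these $q$, Lemma \ref{type}(i) shows that $y$ is the point at angle $\theta$ from $p$ on the geodesic from $p$ to $q$. By Proposition \ref{nogap}, $\Sigma$ contains the points of this geodesic whose angle from $p$ lies in $[\theta,\pi-\theta]$. So $Q\supset\{y\}\times L$, and by minimality $Q=\Sigma\times L$.

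Among the nonempty subsets of $\Sigma$ that are compact for the metric $\angle$, choose $S$ of maximal topological dimension $k$. Since $S$ is separable for this metric, there is $q\in L$ with $\angle(y,q)=\pi-\theta<\pi$ for all $y\in S$. Let $F(y,t)$ be the point at angle $t$ from $y$ on the unique geodesic from $y$ to $q$. For $0<t_0\le\pi-2\theta$ the map $F$ on $S\times[0,t_0]$ is continuous for $\angle$, and it takes values in $\Sigma$ because $Q=\Sigma\times L$. If $F(y,t)=F(y',t')$, then $t=t'$ and $\angle(y,y')\le2t_0$. Rescaling the interval and letting $t_0\to0$, we obtain maps with arbitrarily small fibers from $S\times[0,1]$ onto compact metric spaces of dimension at most $k$. Hence $\dim(S\times[0,1])\le k$. This is impossible, as $\dim(S\times[0,1])=k+1$ (see \cite{En} for both facts). The claim follows.

By Lemma \ref{type}(ii), $\Sigma=L$, so $L$ is minimal. Let $\Sigma'\subset\bd X$ be any minimal set, and let $(p,q)\in G$. By Lemma \ref{type}, $\Sigma'$ meets the geodesic from $p$ to $q$. By Proposition \ref{nogap} this geodesic lies in $L$. So $L$ is the only minimal set, and it lies in the closure of $Ha^+$. Since $L$ contains antipodal pairs, lower semicontinuity gives $\sup_{\xi\in L}\angle(a^+,\xi)=\pi$. Theorem \ref{pi}, applied to the powers of $a^{-1}$, now shows that $a^-\in L$. Likewise $a^+\in L$. This contradicts Proposition \ref{core}.
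\end{proof}

\section{Real Analytic Manifolds}\label{analytic}

In this section $M=X/\Ga$ is a closed real analytic manifold of nonpositive sectional curvature. We prove the two remaining theorems.

\begin{Th}\label{five}
If $\dim M\le5$, then every subgroup of $\Ga$ has the TA-property.
\end{Th}

\begin{Th}\label{four}
Suppose the parallel set of every geodesic in $X$ has dimension at most $4$. Let $H\subset\Ga$ be a subgroup containing an untwisted element, or more generally an element with an attracting axis. Then $H$ has the TA-property.
\end{Th}

The exponential map and the squared distance of $X$ are analytic. So if $\exp_x$ is isometric on an open subset of a linear subspace $V\subset T_xX$, then $\exp_xV$ is a flat. The parallel set of a geodesic or of a flat is a complete totally geodesic submanifold (\cite{BGS}). We write $P(\gamma)$ for the parallel set of a geodesic $\gamma$, and $P(v)$ if $\gamma$ is given by a tangent vector $v$. A \emph{limit modulo $\Ga$} of a sequence is the limit of suitable $\Ga$-translates of a subsequence.

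\subsection{Blocks}\label{blocks}

In Sections \ref{blocks} and \ref{lunesec} we assume that $\dim P(\gamma)\le4$ for every geodesic $\gamma$.

\begin{Def}
A \emph{block} is a complete totally geodesic submanifold isometric to $\R^2\times Q$, where $Q$ is a possibly flat surface, or a $3$-flat that lies in no such submanifold.
\end{Def}

Every $3$-flat lies in a block, and every block is a union of $3$-flats. Let $W=\R^2\times Q$ be a block. Then $W=P(\gamma)$ for each geodesic $\gamma\subset W$ tangent to the Euclidean de Rham factor of $W$. Either $Q$ is flat, or every flat of $W$ projects into a geodesic of $Q$. So every $2$-flat in $W$ contains such a geodesic $\gamma$, and every $3$-flat in $W$ contains a plane of such directions. Two planes in $\R^3$ have a common direction. Hence \emph{each $3$-flat lies in exactly one block}.

The proof of the next lemma follows a pattern familiar from the theory of isolated flats (\cite{HK}).

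\begin{Le}\label{isolated}
There is $R>0$ with the following property. If a ball of radius $R$ in a $3$-flat $F$ lies within distance $1$ of a block $W$, then $F\subset W$.
\end{Le}

\begin{proof}
Suppose there are counterexamples $F_i\not\subset W_i$ with radii tending to infinity. Consider the convex sets $C_i=\{x\in F_i:d(x,W_i)\le2\}$. If $C_i=F_i$, then $F_i$ is parallel to a $3$-flat in $W_i$. The two flats then lie in a $4$-flat, which is a block and so equals $W_i$. Thus $C_i\ne F_i$, and we can slide the given ball inside $C_i$ until it touches the boundary of $C_i$ at a point $x_i$. Pass to a limit modulo $\Ga$ of $(x_i,F_i,W_i)$, say $(x,F,W)$. Then $d(x,W)=2$, and $d(\cdot,W)\le2$ on a half-space of $F$ whose boundary plane $\Pi$ contains $x$. By convexity $d(\cdot,W)=2$ on $\Pi$. So $\Pi$ is parallel to a $2$-flat in $W$.

Suppose first that the $W_i$ have dimension $4$. Then $W$ is a block, and $\Pi$ contains a geodesic parallel to a geodesic $\gamma$ with $P(\gamma)=W$. This is absurd. So the lemma holds for $4$-dimensional blocks.

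If the $W_i$ have dimension $3$, then the parallel set of $\Pi$ contains the $3$-flat $W$ properly, so it is a $4$-dimensional block. By the case just proved, this block contains translates of the $W_i$ for large $i$. This contradicts the definition of a $3$-dimensional block.
\end{proof}

\begin{Cor}\label{visible}
Two antipodal points in the boundary of a block are the endpoints of a geodesic.
\end{Cor}

\begin{proof}
If $3$-flats $F_i$ converge to $F$, then by Lemma \ref{isolated} they eventually lie in the block of $F$. So the $\Ga$-invariant family of blocks is locally finite, and the stabilizer of a block acts cocompactly on it. The corollary is clear for flat blocks. If $W=\R^2\times Q$ is not flat, then $Q$ has a cocompact isometry group and no flat plane. Hence any two distinct points of $\bd Q$ are joined by a geodesic (\cite[II.9.33]{BH}), and the assertion follows from the product structure.
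\end{proof}

\subsection{Lunes at Infinity}\label{lunesec}

\begin{Prop}\label{shadow}
Let $p,q\in\bd X$ be antipodal, and let $m,m'\in E(p,q)$ satisfy $0<\angle(m,m')<\pi$. Then $p,q\in\bd W$ for some block $W$.
\end{Prop}

\begin{proof}
The points $p$ and $q$ determine a line in $CX$, whose parallel set contains $m$ and $m'$. So the four points $\xi_1=p$, $\xi_2=q$, $\xi_3=m$, $\xi_4=m'$ span a convex cone $C\subset CX$ isometric to a wedge in $\R^3$. For $x\in X$ and $\xi\in\bd X$, let $u_x(\xi)$ be the unit vector at $x$ pointing to $\xi$. Then
\begin{equation}\label{gram}
\la u_x(\xi),u_x(\xi')\ra\ge\la\xi,\xi'\ra .
\end{equation}
For $\lambda\in(0,\infty)^4$ put $f_\lambda=\sum\lambda_ib_{\xi_i}$ and $v_\lambda=\sum\lambda_i\xi_i\in C$. The function $f_\lambda$ is convex and $C^2$, with gradient $-\sum\lambda_iu_x(\xi_i)$. By \eqref{gram}, $|\nabla f_\lambda|\ge|v_\lambda|>0$.

Let $x_\lambda(t)$ be the integral curve of $-\nabla f_\lambda$ starting at $o$. By convexity its speed decreases to a limit $s\ge|v_\lambda|$. We have $f_\lambda(x_\lambda(t))=-s^2t+o(t)$ and $d(o,x_\lambda(t))\le st+o(t)$. So the curve leaves every compact set, and $f_\lambda$ has slope at most $-s$ along the ray from $o$ to any accumulation point $\xi$ of the curve. By \eqref{sum},
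$$s\le\sum\lambda_i\la\xi_i,\xi\ra\le\la v_\lambda,\xi\ra\le|v_\lambda|.$$
Hence $s=|v_\lambda|$, and $x_\lambda(t)\to v_\lambda/|v_\lambda|$.

Let $\Omega\subset(0,\infty)^4$ be compact and connected. By Dini's theorem the speeds converge uniformly for $\lambda\in\Omega$. In view of \eqref{gram}, the Gram matrix of the four vectors $u_x(\xi_i)$ at $x=x_\lambda(t)$ then converges uniformly to that of the $\xi_i$. For large $t$, let $V(t,\lambda)$ be the $3$-dimensional space spanned by $u_x(p)$, $u_x(m)$ and $u_x(m')$.

We claim that every limit modulo $\Ga$ of spaces $V(t_n,\lambda_n)$, with $t_n\to\infty$ and $\lambda_n\in\Omega$, is tangent to a $3$-flat. We may assume that the translated vectors $u_x(\xi_i)$ converge. Their limits have the form $J\xi_i$ for a linear isometry $J$ of $\R^3$ onto the limit space. If $\xi=\sum\kappa_i\xi_i$ is a unit vector of $C$, with $\kappa_i\ge0$, then $\la u_x(\xi),\sum\kappa_iu_x(\xi_i)\ra\ge1$ by \eqref{gram}. So the translates of $u_x(\xi)$ converge to $J\xi$. The maps $CX\to X$, $r\xi\mapsto\exp(ru_x(\xi))$, are $1$-Lipschitz. Hence $\exp\circ J$ is $1$-Lipschitz on $C$. Since $\exp$ does not decrease distances, it is isometric on $JC$, and the claim follows by analyticity.

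Thus for $t\ge t_0$, with $t_0$ large, each $V(t,\lambda)$ is as close as we wish to a tangent space of a $3$-flat. By Lemma \ref{isolated}, all $3$-flats sufficiently close to $V(t,\lambda)$ lie in one block, and this block is locally constant on the connected set $[t_0,\infty)\times\Omega$. So the curves $x_\lambda$, $\lambda\in\Omega$, eventually stay within distance $1$ of a single block $W$. This block does not change when $\Omega$ is enlarged. Therefore $\bd W$ contains all the points $v_\lambda/|v_\lambda|$, and hence their limits $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose $H$ does not have the TA-property. Since $H$ is not amenable, it has a finitely generated nonamenable subgroup containing the given element. Apply Theorem \ref{lunes} to this subgroup to obtain $p,q,m,m'$. By Proposition \ref{shadow} and Corollary \ref{visible}, there is a geodesic from $p$ to $q$. At a point $x$ of this geodesic, the angles that $u_x(m)$ makes with $u_x(p)$ and $u_x(q)$ are at most $\pi/2$ and have sum $\pi$. So they equal the corresponding Tits angles, and the rays from $x$ to $p$ and $m$ bound a flat quadrant. By analyticity the quadrant lies in a $2$-flat. The point opposite to $m$ on the boundary of this flat belongs to $E(p,q)$, contrary to $E(p,q)\subset B(m,\pi/2)$.
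\end{proof}

\subsection{Walls}\label{walls}

The \emph{rank} of a unit tangent vector is the dimension of the space of parallel Jacobi fields along its geodesic, and $M$ has \emph{rank one} if some vector does. Let $n=\dim M\ge3$. We call a complete totally geodesic hypersurface of $X$ a \emph{wall} if all its unit tangent vectors have rank at least $2$. A parallel set of dimension $n-1$ is a wall. For $n=4$ the next result should be compared with \cite{S}. The use of analytic sets of totally geodesic submanifolds follows \cite{BS} and \cite{FFL}.

\begin{Prop}\label{finite}
If $M$ has rank one, then the unit normal vectors of all walls project to a compact $(n-1)$-dimensional submanifold of $SM$, possibly empty. In particular, the family of walls is locally finite, and the tangent hyperplanes of distinct walls are uniformly separated.
\end{Prop}

\begin{proof}
Let $\mathcal R\subset SM$ be the set of vectors $v$ of rank at least $2$. By analyticity and $K\le0$, a vector $v$ lies in $\mathcal R$ exactly when the integral over $[0,1]$ of the Jacobi operator, taken in a parallel frame, is degenerate on $v^\perp$. So $\mathcal R$ is a proper analytic subset, and it has empty interior.

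Let $\mathcal N\subset SM$ be the set in the statement. By Cartan's criterion for totally geodesic submanifolds, $e\in\mathcal N$ exactly when the following holds for every $u\in e^\perp$: the parallel translate of $e^\perp$ along $\exp(tu)$, $0\le t\le1$, is invariant under the curvature tensor, and its unit vectors lie in $\mathcal R$. So $\mathcal N$ is a compact analytic subset. Assume it is nonempty, and let $d$ be its dimension. It has finite $d$-dimensional volume (\cite[3.4]{F}).

The set $\mathcal N$ is a disjoint union of $(n-1)$-dimensional \emph{leaves}, the images of the unit normal fields of walls. It is preserved by the local flow of any analytic vector field that moves $e$ by parallel transport in a direction perpendicular to $e$. Hence the set $\mathcal N^\circ$ of points near which $\mathcal N$ is a $d$-dimensional analytic submanifold is a union of leaves, and is foliated by them. A tangent vector of $\mathcal N^\circ$ at a normal vector $e$ of a wall $W$ gives an infinitesimal deformation of $W$ through walls. Its normal component is an analytic function $\rho$ on $W$, and $\rho$ times the unit normal is a Jacobi field along each geodesic of $W$. Modulo the leaf, the tangent vector is determined by the values of $\rho$ and $d\rho$ at the foot point of $e$. So these functions form a vector space of dimension $d-n+1$. Let $\mathcal U$ be the manifold of pairs $(e,u)$ with $e\in\mathcal N^\circ$ and $u$ a unit vector perpendicular to $e$.

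Suppose $d\ge n+1$. Take linearly independent functions $\rho_1,\rho_2$ on one wall $W$. There is a unit vector $u$ tangent to $W$ with $\rho_1\,d\rho_2(u)-\rho_2\,d\rho_1(u)\ne0$. The unit tangent bundle of $W$ has codimension two in $SX$, and the deformation $\rho$ moves $u$ transversally to it by $(\rho,d\rho(u))$. So the map $\mathcal U\to SM$, $(e,u)\mapsto u$, is a submersion at this point. Its image lies in $\mathcal R$, a contradiction.

Suppose $d=n$. Then on each leaf $\rho$ is unique up to a scalar. Pull back the volume of $M$ to $\mathcal N^\circ$, and multiply by the round measure on the fibers to get a finite measure $\omega$ of full support on $\mathcal U$. In a foliation chart, $\omega$ is $|\rho|$ times the product of the Liouville measure of the leaves and a transverse length. So the geodesic flow along the leaves has Jacobian $|\rho(\gamma_u(t))|/|\rho(\gamma_u(0))|$ with respect to $\omega$, where $\gamma_u$ is the geodesic tangent to $u$. Consequently
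$$\int_{\mathcal U}\frac{|\rho(\gamma_u(t))|}{|\rho(\gamma_u(0))|}\,d\omega=\omega(\mathcal U)\qquad\text{for all }t\in\R.$$
The integrand is convex in $t$. So for almost every $u$ it is affine, and being nonnegative it is constant. Hence $\rho$ is a nonzero constant on each leaf. It follows that $\mathcal N^\circ$ is locally the graph of a parallel vector field on an open subset of $M$. By analyticity, all vectors over this open subset lie in $\mathcal R$, again a contradiction.

Thus $d=n-1$. The leaves are complete, their balls of a fixed small radius have volume bounded below, and their total volume is finite. So there are finitely many leaves, and each is compact.
\end{proof}

\subsection{Proof of Theorem \ref{five}}

It remains to deal with elements that are not untwisted. We first show that a failure of attraction creates an additional parallel direction.

\begin{Le}\label{extra}
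Let $P_i$ be the parallel set of a geodesic with endpoint $\zeta_i$. Let $\sigma_i:[0,l_i]\to X$ be geodesics, with $l_i\to\infty$, along which the average slope of $b_{\zeta_i}$ tends to $-1$, and $d(\cdot,P_i)$ is nondecreasing and at least $1$. Let $x_i$ be the projection of $\sigma_i(0)$ to $P_i$, and let $v_i$ and $e_i$ be the unit vectors at $x_i$ pointing to $\zeta_i$ and $\sigma_i(0)$. If $(v,V)$ is a limit modulo $\Ga$ of $(v_i,\,T_{x_i}P_i\oplus\R e_i)$, then $V$ is tangent to $P(v)$.
\end{Le}

\begin{proof}
We may assume that $v_i$, $e_i$ and $P_i$ converge. The limit of the $P_i$ lies in $P(v)$, so we only have to consider $e=\lim e_i$. Put $D_i=d(\sigma_i(0),P_i)$ and fix $t>0$. By convexity and \eqref{cosine}, the ray from $\sigma_i(0)$ to $\zeta_i$ is at time $t$ within $o(1)$ of $\sigma_i(t)$. So it is then at distance at least $D_i-o(1)$ from $P_i$. The ray from $\exp e_i$ to $\zeta_i$ stays within $D_i-1$ of it. At time $t$ the latter ray is therefore at distance at least $1-o(1)$, and at most $1$, from $\exp(tv_i)\in P_i$. In the limit we obtain a ray from $\exp e$ at constant distance $1$ from $\exp(tv)$. By analyticity the two complete geodesics are parallel, so $e$ is tangent to $P(v)$.
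\end{proof}

\begin{Prop}\label{allattr}
If $M$ has rank one and $2\le n=\dim M\le5$, then the axis $c$ of any nontrivial $a\in\Ga$ is attracting.
\end{Prop}

\begin{proof}
Since $M$ has rank one, all parallel sets of geodesics have dimension at most $n-1$. If $P=P(a)=\R\times Y$ has dimension at most $2$, then $a^2$ acts trivially on $Y$, so $a$ is untwisted and Lemma \ref{untwisted} applies. Let $\dim P\ge3$, and suppose $c$ is not attracting. Then for each $i$ there are a geodesic $\sigma_i:[0,l_i]\to X$ starting on $c$, along which $b$ has slope at most $-1+1/i$, and a time $t_i$ with
$$d(\sigma_i(t_i),P)>2,\qquad l_i-t_i\ge i(1+h_i),\qquad\text{where }h_i=d(\sigma_i(l_i),c).$$
By convexity, $d(\sigma_i(\cdot),P)$ is nondecreasing and $\sigma_i$ stays within $h_i$ of $c$. Let $I_i=[t_i,\frac12(t_i+l_i)]$, and let $r_i$ be the length of $I_i$. Then $1+h_i=o(r_i)$. For $t\in I_i$ let $x_i(t)$ be the projection of $\sigma_i(t)$ to $P$. At this point, let $v_i(t)$ be the unit vector pointing to $a^-$, and let $V_i(t)$ be spanned by the tangent space of $P$ and the direction of $\sigma_i(t)$.

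By Lemma \ref{extra}, for any $s_i\in I_i$ every limit $(v,V)$ modulo $\Ga$ of $(v_i(s_i),V_i(s_i))$ has $V$ tangent to $P(v)$. As $\dim V\ge4$, this forces $n=5$ and $\dim P=3$. Moreover $P(v)$ is a wall with tangent space $V$. So, uniformly in $t\in I_i$, the pair $(v_i(t),V_i(t))$ is within $o(1)$ of a pair of this kind. Since $V_i(t)$ is continuous in $t$, Proposition \ref{finite} shows that for large $i$ a single wall $W_i$ occurs for all $t\in I_i$. Thus $d(x_i(t),W_i)=o(1)$ on $I_i$, and $v_i(t_i)$ is within $o(1)$ of a vector $v_i'$ with $P(v'_i)=W_i$. Let $\zeta_i^+$ and $\zeta_i^-$ be the forward and backward endpoints of the geodesic tangent to $v'_i$. On $W_i$ their Busemann functions are affine, with constant sum.

Let $A_i$ and $B_i$ be the initial and final points of the curve $x_i(\cdot)$. Then $d(A_i,B_i)\le r_i$ and $b(A_i)-b(B_i)=r_i-o(r_i)$. Since $b$ is affine on $P$, the segment $A_iB_i$ makes angle $o(1)$ with $v_i(t_i)$. The segment joining the projections of $A_i$ and $B_i$ to $W_i$ is uniformly within $o(1)$ of $A_iB_i$, so its initial vector is within $o(1)$ of $v_i'$. Therefore
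$$b_{\zeta_i^\pm}(A_i)-b_{\zeta_i^\pm}(B_i)=\pm r_i+o(r_i).$$
The same estimate holds for the projections of $A_i$ and $B_i$ to $c$, which are at most $h_i$ away. These projections bound a segment $J_i\subset c$ of length $r_i-o(r_i)$. Busemann functions are $1$-Lipschitz. So on any subsegment of at least a third of the length of $J_i$, with either orientation, one of $b_{\zeta_i^\pm}$ has average slope $-1+o(1)$.

Cut $J_i$ into at most three segments, on each of which the convex function $d(\cdot,W_i)$ is either at most $1$, or monotone and at least $1$. If the longest segment were of the second kind for infinitely many $i$, Lemma \ref{extra} applied to the $W_i$ would give a parallel set of dimension $5$. So $c$ stays within distance $1$ of $W_i$ along segments $J'_i$ whose lengths tend to infinity. Apply powers of $a$ to keep the midpoints of the $J_i'$ bounded. By local finiteness we may then assume that all $W_i$ equal one wall $W$. Hence $c$ is parallel to a geodesic of $W$. Along this geodesic, directed towards $a^-$, the affine functions $b_{\zeta_i^+}$ have slopes tending to $-1$. So it is tangent to the Euclidean de Rham factor of $W$. But then $W\subset P$, contrary to $\dim P=3$.
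\end{proof}

We can now prove Theorem \ref{five}. By the rank rigidity theorem and Eberlein's results on lattices in products (see \cite{B}, \cite{BE}, \cite{E}), $\Ga$ has a subgroup of finite index that is a direct product of groups of three kinds: a free abelian group, a cocompact lattice on a symmetric space of noncompact type, and fundamental groups of closed manifolds covered by rank one de Rham factors of $X$. A subgroup of a direct product contains a free group of rank two if one of its projections does, and it is virtually free abelian if all its projections are. So it suffices to treat each factor. For the symmetric factor we use Tits' theorem (\cite{T}), together with the fact that virtually solvable subgroups of $\Ga$ are virtually free abelian. A rank one factor is real analytic of dimension at most $5$, so its parallel sets have dimension at most $4$. By Proposition \ref{allattr}, Theorem \ref{four} applies to each of its nontrivial subgroups. This completes the proof of Theorem \ref{five}.

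\end{document}
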